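\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Rec}[equation]{Recollection}

\theoremstyle{definition}
\newtheorem*{AI}{Statement about use of A.I}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
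\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{Wreath products and integral Gassmann triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} \normalsize
A Gassmann triple is integral when its two permutation modules are isomorphic over~$\bbZ$. We prove that a triple which is integral at every prime becomes integral after passing to a suitable wreath product. The proof takes place in the Burnside category, where marks settle the local question and induction removes the global obstruction. It follows that solvable groups contain nontrivial integral triples. It also follows that integrally equivalent number fields can have non-isomorphic adele rings, which answers a question of Prasad. We determine exactly the decomposition groups for which this happens.
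\end{abstract}

\maketitle

\tableofcontents

\begin{center}
\textsc{Preamble}
\end{center}

Balmer and Mutlu~\cite{BM26}, categorifying constructions of Boltje~\cite{Bol98}, attach two Mackey 2-functors to a family of additive categories with restrictions. The first is obtained by adjoining induction freely, the second by recording values one subgroup at a time, and a mark transformation goes from the first to the second. For a constant family, the first is the Burnside category and the mark transformation takes fixed points.

We study an arithmetic problem that is not considered there. Two $G$-sets may look alike through their marks at each prime separately, although no single morphism identifies these marks over~$\bbZ$. The defect is an ideal class, and we show that induction can destroy it. We work in the Burnside category, so no 2-category appears below.

\section{Introduction}
\label{sec:intro}

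Let $H_1$ and $H_2$ be subgroups of a finite group~$G$. One calls $(G,H_1,H_2)$ a \emph{Gassmann triple} if $\bbQ[G/H_1]\cong\bbQ[G/H_2]$ as $G$-modules. Such triples produce number fields with the same zeta function~\cite{Gas26,Per77} and isospectral manifolds~\cite{Sun85}. The triple is \emph{locally integral} if $\bbZ_p[G/H_1]\cong\bbZ_p[G/H_2]$ for every prime~$p$, and \emph{integral} if $\bbZ[G/H_1]\cong\bbZ[G/H_2]$. It is \emph{trivial} if $H_1$ and~$H_2$ are conjugate.

Locally integral triples are easy to recognize. Call a finite group \emph{hypoelementary} if, for some prime~$p$, it has a normal $p$-subgroup with cyclic quotient. By a theorem of Conlon~\cite{Con68}, a triple is locally integral exactly when every hypoelementary subgroup of~$G$ has as many fixed points on~$G/H_1$ as on~$G/H_2$. Many examples are known~\cite{GW93,Sut21}.

Integral triples have been much harder to find. Scott~\cite{Sco93} discovered a nontrivial one, formed by two copies of~$A_5$ in~$\mathrm{PSL}_2(\bbF_{29})$. Prasad~\cite{Pra17} used it to construct non-isomorphic number fields with isomorphic idele class groups, and it is also the basis of the geometric examples in~\cite{AKMS19}. Sutherland~\cite{Sut21} showed that a locally integral triple need not be integral. As far as we know, all nontrivial integral triples in the literature are derived from Scott's by taking products, inflating, or enlarging the ambient group.

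Our first result turns every locally integral triple into an integral one. For $T\le S_n$ we write $G\wr T=G^n\rtimes T$.

\begin{Thm}[Corollary~\ref{Cor:lattices}]
\label{Thm:lattices-intro}
Let $H_1,\ldots,H_r$ be subgroups of a finite group~$G$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item For every hypoelementary $L\le G$, the number $|(G/H_i)^L|$ is independent of~$i$.
\item There are $n\ge1$ and a transitive solvable group $T\le S_n$ such that, for $\Gamma=G\wr T$, the $\bbZ\Gamma$-modules $\bbZ[\Gamma/H_1^n],\ldots,\bbZ[\Gamma/H_r^n]$ are isomorphic.
\end{enumerate}
Moreover, $H_i^n$ and~$H_j^n$ are conjugate in~$\Gamma$ only if $H_i$ and~$H_j$ are conjugate in~$G$.
\end{Thm}

In Scott's triple, the two coset spaces have the same number of fixed points under every \emph{solvable} subgroup; see~\cite{Sut21}. This property passes to all the triples derived from it as above. In particular, the ambient group of such a nontrivial triple is never solvable. This restriction does not hold in general.

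\begin{Thm}[Theorem~\ref{Thm:solvable}]
\label{Thm:solvable-intro}
For every~$r$, there is a finite solvable group with $r$ pairwise non-isomorphic subgroups whose permutation modules over~$\bbZ$ are all isomorphic.
\end{Thm}

We come to the arithmetic. Two number fields $K_1$ and~$K_2$ are \emph{integrally equivalent} if they come from an integral triple. This says that their multiplicative groups are isomorphic as algebraic tori over~$\bbQ$. Their idele groups and idele class groups are then isomorphic. Since decomposition groups are solvable, the fields obtained from Scott's triple even have isomorphic completions, and hence isomorphic adele rings. Prasad~\cite{Pra17} asked whether integral equivalence always forces this. Sutherland~\cite{Sut21} showed that \emph{local} integral equivalence does not, and left the question itself open. The answer is negative at every prime, and we can say precisely when it fails.

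\begin{Thm}[Theorem~\ref{Thm:fields} and Corollary~\ref{Cor:every-p}]
\label{Thm:fields-intro}
Let $p$ be a prime and $F/\bbQ_p$ a finite Galois extension with group~$D$. Consider pairs of integrally equivalent number fields $K_1,K_2$ whose Galois closure has completion~$F$ above~$p$.
\begin{enumerate}[\rm(a)]
\item If $D$ is hypoelementary, then $K_1\otimes\bbQ_p\cong K_2\otimes\bbQ_p$ for every such pair.
\item Otherwise, there is such a pair in which $K_1$ embeds in~$\bbQ_p$ and $K_2$ does not.
\end{enumerate}
The second case occurs for every~$p$. In particular, integrally equivalent number fields need not have isomorphic adele rings.
\end{Thm}

Part~(a) is a familiar consequence of Conlon's theorem; the new statement is~(b). One can also find a counterexample with solvable Galois closure (Example~\ref{Exa:solvable-fields}).

Theorem~\ref{Thm:lattices-intro} is the first case of a statement about the mark transformation. A morphism $f\colon X\to Y$ in the Burnside category of~$G$ has a mark $\mu_L(f)\colon\bbZ[X^L]\to\bbZ[Y^L]$ at each subgroup~$L$, and homomorphisms of permutation modules are the marks at $L=1$. Let $\cC$ be a nonempty class of finite groups closed under subgroups and quotients. We call $f$ a \emph{$\cC$-equivalence} if its marks are bijective at all subgroups in~$\cC$. Let $\hC$ consist of the groups having a normal subgroup in~$\cC$ with hypoelementary quotient.

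\begin{Thm}[Theorem~\ref{Thm:main}]
\label{Thm:main-intro}
Two finite $G$-sets $X$ and~$Y$ satisfy $|X^L|=|Y^L|$ for all subgroups $L$ in~$\hC$ if and only if there is a $\cC$-equivalence
\[
\Ind_{G^n}^{G\wr T}(X^n)\longrightarrow\Ind_{G^n}^{G\wr T}(Y^n)
\]
for some~$n$ and some transitive solvable $T\le S_n$.
\end{Thm}

The proof has two steps, which loosely resemble the two sides of the picture of~\cite{BM26}. Marks reduce the problem at each prime to a comparison of projective representations of Weyl groups. What remains is an element~$x$ of a finite class group. For the pair $X^n,Y^n$ over~$G^n$, the obstruction is a sum of $n$ copies of~$x$, one in each coordinate, and these do not cancel. But induction identifies conjugate data. After inducing to~$G\wr T$ the copies become equal, and their sum vanishes as soon as $n$ is a multiple of the order of~$x$.

Several ingredients are classical. Lattices in the same genus have isomorphic direct powers, by Jacobinski~\cite{Jac68}, which gives \emph{intransitive} $G$-sets with isomorphic permutation modules. Stable isomorphism of permutation modules was studied by Dress~\cite{Dre75}. The whole difficulty with triples is to keep the actions transitive, and that is what the wreath product achieves. Our local criterion extends Conlon's theorem by an argument in the spirit of the analysis of projective Mackey functors by Th\'evenaz--Webb~\cite{TW95} and Bouc~\cite{Bou98}. We also rely on Fr\"ohlich's description of class groups~\cite{Fro75} and on Jacobinski's cancellation theorem. The integer~$n$ can be made explicit (Proposition~\ref{Prop:exponent}), but it is large, and we say nothing about the smallest possible examples.

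Sections~\ref{sec:local} and~\ref{sec:orders} contain the local and the global argument, and can be read independently. They are combined in Section~\ref{sec:induction}. The applications occupy the last two sections.

\begin{AI}
This paper, including its proofs, was written by an artificial intelligence system. It has not been refereed or formally verified.
\end{AI}

\section{Recollections and preparations}
\label{sec:basics}

All groups acting on sets are finite, and so are the sets, with the exception of absolute Galois groups in Section~\ref{sec:fields}.

\subsection{The Burnside category and its marks}\

\begin{Rec}
\label{Rec:Burnside}
The objects of the \emph{Burnside category}~$\Omega(G)$ are the finite $G$-sets. The group $\Hom_{\Omega(G)}(X,Y)$ is the Grothendieck group, for disjoint union, of spans of $G$-sets $X\xleftarrow{a}Z\xrightarrow{b}Y$. It is free of finite rank. Composition is by fiber product. For a commutative ring~$\kk$, tensoring the morphism groups with~$\kk$ gives~$\Omega_\kk(G)$.

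For $L\le G$, put $W_L=N_G(L)/L$. The \emph{mark at~$L$} is the additive functor $\mu_L$ from $\Omega_\kk(G)$ to $\kk W_L$-modules that sends $X$ to~$\kk[X^L]$, and the above span to the map
\[
\kk[X^L]\to\kk[Y^L],\qquad x\longmapsto\sum_{z\in Z^L,\ a(z)=x}b(z).
\]
It is a functor because taking fixed points preserves fiber products. Marks at conjugate subgroups are isomorphic functors. In~\cite[Section~10]{BM26}, the category $\Omega_\kk(G)$ appears as the right mackeyfication of a constant 2-functor, and the modules~$\kk[X^L]$ as the components of the mark transformation.
\end{Rec}

\begin{Rec}
\label{Rec:marks}
By Burnside's theorem, a $G$-set is determined by the numbers~$|X^L|$. These numbers embed the Burnside ring as a subgroup of finite index in a product of copies of~$\bbZ$, one for each conjugacy class of subgroups. If $c(L,H)$ denotes the number of $G$-conjugates of~$L$ contained in~$H$, then
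\begin{equation}
\label{eq:count}
|(G/H)^L|=\frac{|N_G(L)|}{|H|}\,c(L,H).
\end{equation}
\end{Rec}

The mark transformation is not full, but it reaches enough morphisms.

\begin{Lem}
\label{Lem:reach}
Let $X$ and~$Y$ be $G$-sets.
\begin{enumerate}[\rm(a)]
\item Let $\kk$ be a field and $L\le G$. Every $\kk W_L$-linear map $\kk[X^L]\to\kk[Y^L]$ that factors through a projective module is the mark of a morphism in~$\Omega_\kk(G)$.
\item With $L$ running through representatives of the conjugacy classes of subgroups, the marks give a surjection
\[
\Hom_{\Omega_\bbQ(G)}(X,Y)\longrightarrow\prod_L\Hom_{\bbQ W_L}(\bbQ[X^L],\bbQ[Y^L]).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
For $x\in X^L$ and $y\in Y^L$, let $s_{x,y}$ be the span $X\leftarrow G/L\to Y$ sending the trivial coset to $x$ and to~$y$. Since $(G/L)^L=W_L$, we have
\[
\mu_L(s_{x,y})=\sum_{w\in W_L}w\,E_{y,x}\,w\inv=\Tr_1^{W_L}(E_{y,x}),
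\]
where $E_{y,x}$ sends $x$ to~$y$ and the other basis elements to zero. By Higman's criterion, the maps that factor through a projective are the traces from the trivial group. This proves~(a). Over~$\bbQ$ every equivariant map is a trace. Moreover $\mu_{L'}(s_{x,y})=0$ unless $L'$ is conjugate to a subgroup of~$L$. We can therefore prescribe the marks one at a time, in order of decreasing~$|L|$, which proves~(b).
\end{proof}

\begin{Rec}
\label{Rec:Brauer}
Let $\kk=\bbF_p$, let $W$ be a finite group and $Q\le W$ a $p$-subgroup. The \emph{Brauer quotient} $\Br_Q(M)$ of a $\kk W$-module~$M$ is the quotient of~$M^Q$ by the traces from proper subgroups of~$Q$. We use the following standard facts; see~\cite{Bro85} for the first two.
\begin{enumerate}[\rm(1)]
\item For a $W$-set~$S$, the space $\Br_Q(\kk[S])$ has basis~$S^Q$. The map induced by an equivariant matrix is its submatrix on the $Q$-fixed rows and columns.
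\item A direct summand~$M$ of a permutation module is projective if $\Br_Q(M)=0$ for all nontrivial $p$-subgroups~$Q$.
\item The Brauer character of~$\kk[S]$ at a $p'$-element~$w$ is~$|S^w|$. Projective modules with the same Brauer character are isomorphic.
\end{enumerate}
\end{Rec}

\begin{Lem}
\label{Lem:Brauer}
Let $L\trianglelefteq L'\le G$, with $L'/L$ a $p$-group. Then $\Br_{L'/L}\circ\,\mu_L\cong\mu_{L'}$ as functors from $\Omega_{\bbF_p}(G)$ to vector spaces.
\end{Lem}

\begin{proof}
Both functors send $X$ to~$\bbF_p[X^{L'}]$. Take a span with middle term~$Z$, and points $x\in X^{L'}$ and $y\in Y^{L'}$. The two matrix entries at~$(y,x)$ count the points over~$(x,y)$ in~$Z^L$ and in~$Z^{L'}$ respectively. These numbers agree modulo~$p$.
\end{proof}

\subsection{Equivalences relative to a class of groups}\

\begin{Def}
A finite group is \emph{$p$-hypoelementary} if it has a normal $p$-subgroup with cyclic quotient. One can always take this subgroup to be a Sylow subgroup. The property passes to subgroups and quotients. A group is \emph{hypoelementary} if it is $p$-hypoelementary for some~$p$.
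\end{Def}

\begin{Not}
From now on, $\cC$ is a nonempty class of finite groups closed under isomorphisms, subgroups and quotients. We write $\hC$ for the class of finite groups~$L$ with a normal subgroup $L_0\in\cC$ such that $L/L_0$ is hypoelementary.
\end{Not}

\begin{Def}
A morphism $f$ in~$\Omega(G)$ is a \emph{$\cC$-equivalence} if $\mu_L(f)$ is bijective for every $L\le G$ in~$\cC$. It is a \emph{$\cC$-equivalence at~$p$} if these marks are bijective modulo~$p$. We write $\Omega^\cC(G)$ for the quotient of~$\Omega(G)$ by the ideal of morphisms whose marks vanish at all subgroups in~$\cC$.
\end{Def}

\begin{Exa}
\label{Exa:trivial-class}
Let $\cC$ be the class of trivial groups, so that $\hC$ is the class of hypoelementary groups. The $G$-orbits in~$X\times Y$ are spans, and their marks at the trivial subgroup form a basis of $\Hom_{\bbZ G}(\bbZ[X],\bbZ[Y])$. So $\Omega^\cC(G)$ is the category of permutation $\bbZ G$-modules, and a $\cC$-equivalence $X\to Y$ exists if and only if $\bbZ[X]\cong\bbZ[Y]$.
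\end{Exa}

\subsection{Locally free class groups}\

\begin{Rec}
\label{Rec:ideles}
Let $\Lambda$ be a $\bbZ$-order in a finite-dimensional semisimple $\bbQ$-algebra~$A$. A subscript~$p$ denotes completion at~$p$. A right $\Lambda$-lattice~$P$ is \emph{locally free of rank one} if $P_p\cong\Lambda_p$ for all~$p$. The \emph{idele group}~$J(A)$ consists of the families $\alpha=(\alpha_p)\in\prod_pA_p^\times$ such that $\alpha_p\in\Lambda_p^\times$ for almost all~$p$. Such an~$\alpha$ determines a lattice $\alpha\Lambda\subset A$ with completions~$\alpha_p\Lambda_p$. Every locally free lattice of rank one is isomorphic to some~$\alpha\Lambda$.

Two such lattices are \emph{stably isomorphic} if they become isomorphic after adding a free module of finite rank. We need the following results; see~\cite{Fro75} and~\cite[\S49A]{CR87}.
\begin{enumerate}[\rm(1)]
\item The stable isomorphism classes form a finite abelian group~$\Cl(\Lambda)$, and the map $J(A)\to\Cl(\Lambda)$ given by $\alpha\mapsto[\alpha\Lambda]$ is a surjective group homomorphism.
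\item Its kernel contains $A^\times$, $\prod_p\Lambda_p^\times$ and the ideles of reduced norm one.
\item A ring homomorphism $\iota\colon\Lambda\to\Lambda'$ between such orders induces, by extension of scalars, a homomorphism $\iota_*\colon\Cl(\Lambda)\to\Cl(\Lambda')$. It sends $[\alpha\Lambda]$ to~$[\iota(\alpha)\Lambda']$.
\end{enumerate}
\end{Rec}

\begin{Rec}
\label{Rec:Jacobinski}
Jacobinski's cancellation theorem~\cite{Jac68}, \cite[\S51]{CR87} says that stably isomorphic locally free $\Lambda$-lattices are isomorphic, provided no simple factor of~$A$ is a totally definite quaternion algebra. This hypothesis certainly holds if $A\otimes\bbC$ has no simple module of dimension two.
\end{Rec}

\section{Marks at one prime}
\label{sec:local}

In this section we fix two $G$-sets $X$ and~$Y$.

\begin{Thm}
\label{Thm:local}
The following are equivalent:
\begin{enumerate}[\rm(i)]
\item We have $|X^L|=|Y^L|$ for every $L\le G$ in~$\hC$.
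\item For every prime~$p$, there is a morphism $X\to Y$ in~$\Omega(G)$ that is a $\cC$-equivalence at~$p$.
\end{enumerate}
\end{Thm}

\begin{proof}
Assume~(ii), and let $L\le G$ be in~$\hC$. Choose a prime~$p$ and normal subgroups $L_0\le L_1$ of~$L$ such that $L_0\in\cC$, the group $L_1/L_0$ is a $p$-group, and $L/L_1$ is generated by a $p'$-element~$w$. Let $f$ be a $\cC$-equivalence at~$p$. By Lemma~\ref{Lem:Brauer}, $\mu_{L_1}(f)$ is an isomorphism $\bbF_p[X^{L_1}]\cong\bbF_p[Y^{L_1}]$. Comparing Brauer characters at~$w$ gives $|X^L|=|Y^L|$.

Now assume~(i), and fix~$p$. The idempotent completion of~$\Omega_{\bbF_p}(G)$ has finite-dimensional morphism spaces, so it is a Krull--Schmidt category. The marks extend to it, and so does Lemma~\ref{Lem:Brauer}. In this category write
\[
X\cong Z\oplus X'\qquad\textrm{and}\qquad Y\cong Z\oplus Y',
\]
where $X'$ and~$Y'$ have no indecomposable summand in common. Let $O^p(L)$ denote the smallest normal subgroup of~$L$ of $p$-power index. We claim that
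\begin{equation}
\label{eq:vanish}
\mu_L(X'\oplus Y')=0\qquad\textrm{for every $L\le G$ with }O^p(L)\in\cC.
\end{equation}
Suppose not, and choose a counterexample~$L$ of maximal order.

If $L'/L$ is a nontrivial $p$-subgroup of~$W_L$, then $O^p(L')=O^p(L)$. Maximality and Lemma~\ref{Lem:Brauer} give $\Br_{L'/L}(\mu_L(X'\oplus Y'))=0$. Hence $\mu_L(X')$ and~$\mu_L(Y')$ are projective $\bbF_pW_L$-modules.

Let $w=gL$ be a $p'$-element of~$W_L$. The subgroup $O^p(L)$ is normal in~$\langle L,g\rangle$, with $p$-hypoelementary quotient. So $\langle L,g\rangle$ is in~$\hC$, and $w$ has as many fixed points on~$X^L$ as on~$Y^L$. Thus $\mu_L(X)$ and~$\mu_L(Y)$ have the same Brauer character. Subtracting that of~$\mu_L(Z)$, the same holds for the projective modules $\mu_L(X')$ and~$\mu_L(Y')$. There is therefore an isomorphism $u\colon\mu_L(X')\to\mu_L(Y')$, and both modules are nonzero.

Extend $u$ by zero on~$\mu_L(Z)$. The resulting map $\mu_L(X)\to\mu_L(Y)$ factors through a projective, so it is a mark by Lemma~\ref{Lem:reach}\,(a). Composing with the inclusion of~$X'$ and the projection to~$Y'$, we get $a\colon X'\to Y'$ with $\mu_L(a)=u$. In the same way we get $b\colon Y'\to X'$ with $\mu_L(b)=u\inv$. As $X'$ and~$Y'$ have no common summand, $a$ lies in the radical of the category. Hence $ba$ is nilpotent. But $\mu_L(ba)$ is the identity of a nonzero module. This contradiction proves~\eqref{eq:vanish}.

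In particular, the marks of $X'$ and~$Y'$ vanish at all subgroups in~$\cC$. The composite $X\to Z\to Y$ therefore has bijective marks at these subgroups. Any lift of it to~$\Omega(G)$ is a $\cC$-equivalence at~$p$.
\end{proof}

The obstruction to finding one morphism that works for all primes is carried by the following module.

\begin{Cons}
\label{Cons:Lambda}
Put
\[
\Lambda(X)=\End_{\Omega^\cC(G)}(X)\qquad\textrm{and}\qquad P(X,Y)=\Hom_{\Omega^\cC(G)}(X,Y).
\]
Composition makes $P(X,Y)$ a right $\Lambda(X)$-module. Through the marks, we view its elements as homomorphisms $\bigoplus_L\bbZ[X^L]\to\bigoplus_L\bbZ[Y^L]$, where $L$ runs through representatives of the conjugacy classes of subgroups in~$\cC$. By Lemma~\ref{Lem:reach}\,(b), the ring $\Lambda(X)$ is an order in the semisimple algebra $\prod_L\End_{\bbQ W_L}(\bbQ[X^L])$.
\end{Cons}

\begin{Prop}
\label{Prop:locally-free}
If the conditions of Theorem~\ref{Thm:local} hold, then $P(X,Y)$ is a locally free $\Lambda(X)$-lattice of rank one.
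\end{Prop}

\begin{proof}
Fix~$p$. Condition~(i) is symmetric, so there are $\cC$-equivalences at~$p$ in both directions, $f\colon X\to Y$ and $g\colon Y\to X$. Then $fg$ acts invertibly on $\bigoplus_L\bbZ_p[Y^L]$. By the Cayley--Hamilton theorem, its inverse is a polynomial in~$fg$ with coefficients in~$\bbZ_p$. Hence $f\inv=g(fg)\inv$ belongs to~$P(Y,X)_p$. It follows that $\lambda\mapsto f\lambda$ is an isomorphism $\Lambda(X)_p\to P(X,Y)_p$.
\end{proof}

\section{Wreath products of orders}
\label{sec:orders}

Throughout this section, $\Lambda$ is an order in a semisimple $\bbQ$-algebra~$A$, and $P$ is a locally free right $\Lambda$-lattice of rank one. Unadorned tensor products are over~$\bbZ$.

\begin{Cons}
\label{Cons:wreath-order}
Let $T\le S_n$. It acts on $\Lambda^{\otimes n}$ by ${}^t(b_1\otimes\cdots\otimes b_n)=b_{t\inv(1)}\otimes\cdots\otimes b_{t\inv(n)}$. Set
\[
\Lambda\wr T=\Lambda^{\otimes n}\otimes\bbZ[T]\qquad\textrm{and}\qquad P\wr T=P^{\otimes n}\otimes\bbZ[T].
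\]
The formula
\begin{equation}
\label{eq:product}
(a\otimes t)(b\otimes s)=(a\cdot{}^tb)\otimes ts
\end{equation}
makes $\Lambda\wr T$ a ring, and makes $P\wr T$ a right module over it. This module is the extension of scalars of~$P^{\otimes n}$ along $\Lambda^{\otimes n}\to\Lambda\wr T$, so it is locally free of rank one. The ring $\Lambda\wr T$ is an order in the similarly defined algebra~$A\wr T$. The latter is semisimple by Maschke's argument, since $A^{\otimes n}$ is semisimple and the characteristic is zero.

We write $\iota_j\colon\Lambda\to\Lambda\wr T$ for the ring homomorphism that places~$\Lambda$ in the $j$-th tensor factor.
\end{Cons}

The following short computation is the heart of the paper.

\begin{Prop}
\label{Prop:class}
If $T\le S_n$ is transitive, then $[P\wr T]=n\cdot(\iota_1)_*[P]$ in~$\Cl(\Lambda\wr T)$.
\end{Prop}

\begin{proof}
We may assume $P=\alpha\Lambda$ for an idele~$\alpha$. Then $P^{\otimes n}$ is the lattice in~$A^{\otimes n}$ with completions $(\alpha_p\otimes\cdots\otimes\alpha_p)\Lambda_p^{\otimes n}$, tensor products being here over~$\bbQ_p$ and~$\bbZ_p$. Consequently $P\wr T$ is defined by the idele
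\[
\iota_1(\alpha)\,\iota_2(\alpha)\cdots\iota_n(\alpha)\ \in\ J(A\wr T).
\]
For each~$j$, choose $t\in T$ with $t(1)=j$. Then $t$ is a unit of~$\Lambda\wr T$ and $\iota_j(\alpha)=t\,\iota_1(\alpha)\,t\inv$. The map $J(A\wr T)\to\Cl(\Lambda\wr T)$ is a homomorphism to an abelian group. It therefore takes the same value on all the~$\iota_j(\alpha)$, and this value is~$(\iota_1)_*[P]$.
\end{proof}

To pass from stable isomorphism to isomorphism we must avoid quaternion algebras. One more wreath product does this.

\begin{Lem}
\label{Lem:no-two}
Let $R$ be a finite-dimensional semisimple $\bbC$-algebra, and let $C_3\le S_3$ be cyclic of order three. Then $R\wr C_3$, formed over~$\bbC$, has no simple module of dimension two.
\end{Lem}

\begin{proof}
Suppose $V$ is such a module. Its restriction to~$R^{\otimes3}$ contains a simple module $V_1\otimes V_2\otimes V_3$, where the $V_i$ are simple $R$-modules, and $V$ is the sum of the translates of this submodule under~$C_3$. If the $V_i$ are not all isomorphic, the three translates are pairwise non-isomorphic and $\dim V\ge3$. So they are all isomorphic, and $(\dim V_1)^3\le2$ forces $\dim V_1=1$. Then $R^{\otimes3}$ acts on~$V$ by scalars. Hence $V$ is a simple $\bbC C_3$-module, of dimension one, which is absurd.
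\end{proof}

\begin{Not}
\label{Not:TB}
Let $B$ be a finite group, acting on itself by translation. We write $T_B=B\wr C_3$, acting on the union of three copies of~$B$. This permutation group is transitive of degree~$3|B|$, and it is solvable if $B$ is. Regrouping tensor factors gives $\Lambda\wr T_B\cong(\Lambda\wr B)\wr C_3$. For a group~$G$, we have likewise $G\wr T_B\cong(G\wr B)\wr C_3$.
\end{Not}

\begin{Thm}
\label{Thm:free}
If $|B|\cdot[P]=0$ in~$\Cl(\Lambda)$, then $P\wr T_B$ is a free $\Lambda\wr T_B$-module of rank one.
\end{Thm}

\begin{proof}
The class of $P\wr T_B$ vanishes by Proposition~\ref{Prop:class}. By Lemma~\ref{Lem:no-two}, applied to $R=(A\wr B)\otimes\bbC$, the cancellation theorem of Recollection~\ref{Rec:Jacobinski} applies to~$\Lambda\wr T_B$.
\end{proof}

\section{Induction to the wreath product}
\label{sec:induction}

\subsection{From orders to spans}\

Fix $T\le S_n$ and put $\Gamma=G\wr T$. We abbreviate $\Ind=\Gamma\times_{G^n}(-)$.

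\begin{Cons}
\label{Cons:wreath-set}
For a $G$-set~$X$, let $X\wr T$ be the $\Gamma$-set~$\Ind(X^n)$. For instance,
\[
(G/H)\wr T\cong\Gamma/H^n.
\]
The functor $(X_1,\ldots,X_n)\mapsto\Ind(X_1\times\cdots\times X_n)$ preserves fiber products, and it preserves disjoint unions in each variable. So morphisms $f_1,\ldots,f_n\colon X\to Y$ in~$\Omega(G)$ give a morphism $\Ind(f_1\times\cdots\times f_n)\colon X\wr T\to Y\wr T$ in~$\Omega(\Gamma)$, multilinearly and compatibly with composition.

For $t\in T$, there is an isomorphism of $\Gamma$-sets
\[
\theta_t\colon\Ind(X_1\times\cdots\times X_n)\to\Ind(X_{t\inv(1)}\times\cdots\times X_{t\inv(n)}),\qquad[\gamma,x]\mapsto[\gamma t\inv,tx],
\]
where $tx=(x_{t\inv(1)},\ldots,x_{t\inv(n)})$. It is natural in the~$X_j$, and $\theta_t\theta_s=\theta_{ts}$. Applying naturality to the three terms of the spans, we obtain in~$\Omega(\Gamma)$
\begin{equation}
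\label{eq:theta}
\theta_t\circ\Ind(f_1\times\cdots\times f_n)=\Ind(f_{t\inv(1)}\times\cdots\times f_{t\inv(n)})\circ\theta_t.
\end{equation}
\end{Cons}

\begin{Lem}
\label{Lem:marks-wreath}
Let $L\le\Gamma$. If $L\not\le G^n$, then $(X\wr T)^L$ is empty. If $L\le G^n$, put $L_{s,j}=\pr_j(s\inv Ls)\le G$ for $s\in T$ and $1\le j\le n$. Then
\[
(X\wr T)^L\cong\coprod_{s\in T}\ \prod_{j=1}^nX^{L_{s,j}}
\qquad\textrm{and}\qquad
\mu_L\big(\Ind(f_1\times\cdots\times f_n)\big)=\bigoplus_{s\in T}\ \bigotimes_{j=1}^n\mu_{L_{s,j}}(f_j).
\]
\end{Lem}

\begin{proof}
Every point of~$X\wr T$ is uniquely of the form $[s,x]$ with $s\in T$ and $x\in X^n$. It is fixed by~$L$ exactly when $s\inv Ls$ lies in the normal subgroup~$G^n$ and fixes~$x$. This gives the fixed points, naturally in each of the $n$ factors. Applying the same description to the middle terms of the spans gives the marks.
\end{proof}

\begin{Prop}
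\label{Prop:rho}
For all $G$-sets $X$ and~$Y$, the formula
\[
\rho(f_1\otimes\cdots\otimes f_n\otimes t)=\Ind(f_1\times\cdots\times f_n)\circ\theta_t
\]
defines an additive map $\rho\colon P(X,Y)\wr T\to\Hom_{\Omega^\cC(\Gamma)}(X\wr T,Y\wr T)$. These maps satisfy $\rho(q\lambda)=\rho(q)\rho(\lambda)$ for $q\in P(X,Y)\wr T$ and $\lambda\in\Lambda(X)\wr T$.
\end{Prop}

\begin{proof}
If $L\le G^n$ is in~$\cC$, then so are its quotients~$L_{s,j}$. By Lemma~\ref{Lem:marks-wreath}, the morphism $\Ind(f_1\times\cdots\times f_n)$ thus vanishes in~$\Omega^\cC(\Gamma)$ whenever one of the~$f_j$ vanishes in~$\Omega^\cC(G)$. So $\rho$ is well defined. Multiplicativity follows by comparing \eqref{eq:product} with~\eqref{eq:theta}.
\end{proof}

\subsection{The main theorem}\

\begin{Thm}
\label{Thm:main}
Let $X_1,\ldots,X_r$ be $G$-sets. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item For every $L\le G$ in~$\hC$, the number $|X_i^L|$ is independent of~$i$.
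\item There are $n\ge1$ and a transitive solvable group $T\le S_n$ such that, for all $i$ and~$j$, there is a $\cC$-equivalence $X_i\wr T\to X_j\wr T$ in~$\Omega(G\wr T)$.
\end{enumerate}
When \textup{(i)} holds, one can take $T=T_B$ for any finite solvable group~$B$ whose order annihilates the finite groups $\Cl(\Lambda(X_1)),\ldots,\Cl(\Lambda(X_r))$.
\end{Thm}

\begin{proof}
Assume~(ii). Let $L\le G$ be in~$\hC$, and embed it diagonally in~$G^n$. By Lemma~\ref{Lem:marks-wreath}, it has $|T|\cdot|X_i^L|^n$ fixed points on~$X_i\wr T$. By Theorem~\ref{Thm:local} for the group~$G\wr T$, this number is independent of~$i$. This gives~(i).

Assume~(i), and take $T=T_B$ as in the statement; a cyclic group~$B$ of suitable order will do. Write $X=X_i$ and $Y=X_j$. By Proposition~\ref{Prop:locally-free} and Theorem~\ref{Thm:free}, the module $P(X,Y)\wr T$ is generated over $\Lambda(X)\wr T$ by a single element~$q$. Let $\Phi\colon X\wr T\to Y\wr T$ be a morphism of~$\Omega(\Gamma)$ representing~$\rho(q)$. We show that $\Phi$ is a $\cC$-equivalence.

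Let $L\le\Gamma$ be in~$\cC$ and let $p$ be a prime. By Theorem~\ref{Thm:local}, there is a $\cC$-equivalence $f\colon X\to Y$ at~$p$. We have $f^{\otimes n}\otimes1=q\lambda$ for some $\lambda\in\Lambda(X)\wr T$. Proposition~\ref{Prop:rho} gives
\[
\mu_L\big(\Ind(f\times\cdots\times f)\big)=\mu_L(\Phi)\circ\mu_L(\rho(\lambda)).
\]
The left-hand side is bijective modulo~$p$, by Lemma~\ref{Lem:marks-wreath}. Hence $\mu_L(\Phi)$ is a map between free abelian groups of the same finite rank, and it is surjective modulo~$p$. As this holds for every~$p$, its determinant is~$\pm1$.
\end{proof}

\begin{Cor}
\label{Cor:lattices}
Theorem~\ref{Thm:lattices-intro} holds, and one can take $T$ of the form~$T_B$. The modules $\bbZ[\Sigma/H_i^n]$ are then isomorphic for every finite group~$\Sigma$ containing~$G\wr T$.
\end{Cor}

\begin{proof}
Apply Theorem~\ref{Thm:main} to $X_i=G/H_i$ and to the class of trivial groups (Example~\ref{Exa:trivial-class}). For the statement on~$\Sigma$, induce the isomorphisms. Finally, $T$ normalizes~$H_i^n$. So if $H_i^n$ and~$H_j^n$ are conjugate in~$G\wr T$, they are conjugate in~$G^n$, and we can project to the first factor.
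\end{proof}

\subsection{An explicit exponent}\

\begin{Prop}
\label{Prop:exponent}
If $G$ is a symmetric group, one can take $n=3\,\varphi(|G|)$ in Theorem~\ref{Thm:lattices-intro}, where $\varphi$ is Euler's function.
\end{Prop}

\begin{proof}
It suffices to show that $\varphi(|G|)$ annihilates $\Cl(\Lambda)$ for $\Lambda=\End_{\bbZ G}(\bbZ[X])$ and any $G$-set~$X$. Let $\fM_G$ be a maximal order of~$\bbQ G$ containing~$\bbZ G$. Then $|G|\,\fM_G\subseteq\bbZ G$ by~\cite[Theorem~41.1]{Rei75}. Since $\bbQ G$ is a product of matrix algebras over~$\bbQ$, the order $\fM_G$ is isomorphic to a product of matrix rings over~$\bbZ$. So is the endomorphism ring~$\fM$ of the $\fM_G$-lattice $\fM_G\cdot\bbZ[X]\subset\bbQ[X]$. This ring is an order in $A=\Lambda\otimes\bbQ$, and $|G|\,\fM\subseteq\Lambda$.

Let $e$ be the number of simple factors of~$A$. Determinants map $J(A)$ onto~$J(\bbQ)^e$ and $A^\times$ onto~$(\bbQ^\times)^e$, and we have $J(\bbQ)=\bbQ^\times\cdot\widehat{\bbZ}^\times$. If $u\in\widehat{\bbZ}^\times$ is congruent to~$1$ modulo~$|G|$, then the matrix $\mathrm{diag}(u,1,\ldots,1)$ in any one factor of~$\fM$ defines an element of~$\prod_p\Lambda_p^\times$. By Recollection~\ref{Rec:ideles}\,(2), the group $\Cl(\Lambda)$ is therefore a quotient of $\big((\bbZ/|G|)^\times\big)^e$.
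\end{proof}

\section{Number fields}
\label{sec:fields}

\begin{Rec}
Let $K$ be a number field. The set $\Hom(K,\overline{\bbQ})$ carries an action of the absolute Galois group of~$\bbQ$. The associated permutation lattice is the character group of the torus $\mathrm{R}_{K/\bbQ}\mathbb{G}_m$. Two number fields are \emph{integrally equivalent} if these Galois lattices are isomorphic. They then have the same Galois closure.

If $E/\bbQ$ is Galois with group~$\Sigma$ and $K=E^H$, this Galois set is~$\Sigma/H$. Let $D\le\Sigma$ be a decomposition group at~$p$. The \'etale $\bbQ_p$-algebra $K\otimes\bbQ_p$ corresponds to the $D$-set~$\Sigma/H$. In particular, $K$ embeds in~$\bbQ_p$ if and only if $D$ has a fixed point on~$\Sigma/H$.
\end{Rec}

We need two preparations, both of a standard kind.

\begin{Lem}
\label{Lem:two-embeddings}
Let $D$ be a nontrivial finite group. There are an integer~$m$ and injective homomorphisms $\sigma_1,\sigma_2\colon D\to S_m$, with images $H_1$ and~$H_2$, such that:
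\begin{enumerate}[\rm(a)]
\item We have $|(S_m/H_1)^L|=|(S_m/H_2)^L|$ for every $L\le S_m$ not isomorphic to~$D$.
\item The group $H_1$ fixes fewer points of $\{1,\ldots,m\}$ than~$H_2$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Recollection~\ref{Rec:marks}, the Burnside ring of~$D$ has an element whose number of fixed points is zero at every proper subgroup and positive at~$D$. Write it as $[U_2]-[U_1]$ for two $D$-sets. Adding a free orbit to both, we may assume that they are faithful. They have the same cardinality~$m$, so they give embeddings $\sigma_1$ and~$\sigma_2$ satisfying~(b).

For a proper subgroup $D'<D$, the $D'$-sets $U_1$ and~$U_2$ are isomorphic by Burnside's theorem. Thus $\sigma_1(D')$ and~$\sigma_2(D')$ are conjugate in~$S_m$. If $L\not\cong D$, every conjugate of~$L$ contained in~$H_i$ is a proper subgroup of~$H_i$. Hence $c(L,H_1)=c(L,H_2)$, and (a) follows from~\eqref{eq:count}.
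\end{proof}

\begin{Lem}
\label{Lem:realize}
Let $F/\bbQ_p$ be a finite Galois extension with group~$D$, and let $\delta\colon D\to S_N$ be injective. There is a Galois extension $E/\bbQ$ with group~$S_N$, whose completion above~$p$ is~$F$ and which has $\delta(D)$ as a decomposition group at~$p$.
\end{Lem}

\begin{proof}
An \'etale algebra over an infinite field is generated by one element. So there is a monic separable polynomial $f_p\in\bbQ_p[x]$ of degree~$N$ whose roots form the Galois set defined by~$\delta$. For each conjugacy class of~$S_N$, choose a further prime~$\ell$, all distinct. Choose a monic separable $f_\ell\in\bbQ_\ell[x]$ of degree~$N$ with unramified splitting field, such that Frobenius permutes its roots by an element of that class.

By weak approximation, there is a monic $f\in\bbQ[x]$ of degree~$N$ as close as we like to~$f_p$ and to all the~$f_\ell$. By Krasner's lemma we can arrange that $f$ defines the same local \'etale algebras as these polynomials. The Galois group of~$f$ then meets every conjugacy class of~$S_N$, so it equals~$S_N$ by Jordan's lemma. The splitting field of~$f$ has the required properties.
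\end{proof}

\begin{Thm}
\label{Thm:fields}
Let $F/\bbQ_p$ be a finite Galois extension with group~$D$.
\begin{enumerate}[\rm(a)]
\item Suppose that $D$ is hypoelementary. If $K_1$ and~$K_2$ are integrally equivalent number fields whose Galois closure has completion~$F$ above~$p$, then $K_1\otimes\bbQ_p\cong K_2\otimes\bbQ_p$.
\item Suppose that $D$ is not hypoelementary. Then there are integrally equivalent number fields $K_1$ and~$K_2$, whose Galois closure has completion~$F$ above~$p$, such that $K_1$ embeds in~$\bbQ_p$ and $K_2$ does not.
\end{enumerate}
\end{Thm}

\begin{proof}
In case~(a), the two $D$-sets $\Hom(K_i,\overline{\bbQ})$ have isomorphic permutation lattices, and all subgroups of~$D$ are hypoelementary. By Theorem~\ref{Thm:local} and Burnside's theorem, these $D$-sets are isomorphic.

For~(b), take $\sigma_1,\sigma_2\colon D\to S_m$ and $H_1,H_2$ as in Lemma~\ref{Lem:two-embeddings}. No hypoelementary group is isomorphic to~$D$, so Corollary~\ref{Cor:lattices} applies to $(S_m,H_1,H_2)$. It provides $T=T_B\le S_n$, with $n\ge3$. Put $N=mn$, and let $S_m\wr T$ act on $n$ disjoint copies of~$\{1,\ldots,m\}$. This embeds it in~$S_N$, and we obtain
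\begin{equation}
\label{eq:SN}
\bbZ[S_N/H_1^n]\cong\bbZ[S_N/H_2^n].
\end{equation}

Let $\delta=(\sigma_1,\ldots,\sigma_1)\colon D\to H_1^n\le S_N$. Clearly $\delta(D)$ has a fixed point on~$S_N/H_1^n$. Let $a_i$ be the number of points of~$\{1,\ldots,m\}$ fixed by~$H_i$, so that $a_1<a_2$. The group $\delta(D)$ fixes exactly $na_1$ of the $N$ points, whereas each conjugate of~$H_2^n$ fixes $na_2$ of them. Therefore $\delta(D)$ lies in no conjugate of~$H_2^n$, and has no fixed point on~$S_N/H_2^n$.

Choose $E$ as in Lemma~\ref{Lem:realize}, and let $K_i$ be the fixed field of~$H_i^n$. These fields are integrally equivalent by~\eqref{eq:SN}. The previous paragraph shows that $K_1$ embeds in~$\bbQ_p$ and that $K_2$ does not. Finally, $N\ge6$ and $H_i^n$ is intransitive, so $H_i^n$ contains no nontrivial normal subgroup of~$S_N$. Hence the Galois closure of~$K_i$ is~$E$.
\end{proof}

\begin{Cor}
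\label{Cor:every-p}
For every prime~$p$, there are integrally equivalent number fields $K_1$ and~$K_2$ such that only the first embeds in~$\bbQ_p$. Their adele rings are not isomorphic as topological rings.
\end{Cor}

\begin{proof}
Choose an odd prime~$\ell$ not dividing $p(p-1)$. The splitting field of $x^\ell-p$ over~$\bbQ_p$ has group $C_\ell\rtimes C_d$, where $d>1$ is the order of~$p$ modulo~$\ell$ and the action is faithful. This group is not cyclic and has no nontrivial normal $2$-subgroup, so it is not $2$-hypoelementary. The field $\bbQ_p$ also has an extension with group $C_2\times C_2$, which is not $q$-hypoelementary for any odd~$q$. The Galois group of the compositum has both groups as quotients, and so is not hypoelementary. Now apply Theorem~\ref{Thm:fields}\,(b).

The completions of a number field are the quotients of its adele ring by the closed maximal ideals. The field $\bbQ_p$ is one of them for~$K_1$ and not for~$K_2$.
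\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Solvable groups}\

\begin{Cons}
\label{Cons:273}
Put $\omega_7=2$ and $\omega_{13}=3$, so that $\omega_\ell$ has order three modulo~$\ell$. For $\ell=7,13$, let
\[
R_\ell=\langle\,e,t\mid e^\ell=t^3=1,\ tet\inv=e^{\omega_\ell}\,\rangle .
\]
In $R_\ell\wr C_2$, consider the elements $e_\ell=(e,1)$, $e'_\ell=(1,e)$ and $t_\ell=(t,t\inv)$, and the involution~$s_\ell$ that swaps the factors. Conjugation by~$s_\ell$ exchanges $e_\ell$ and~$e'_\ell$ and inverts~$t_\ell$. Set $\tau=t_7t_{13}$ and
\[
G=(R_7\wr C_2)\times(R_{13}\wr C_2),\qquad H_1=\langle e_7,e_{13},\tau\rangle,\qquad H_2=\langle e_7,e'_{13},\tau\rangle.
\]
The group $G$ is solvable. Both $H_1$ and~$H_2$ are Frobenius groups $C_{91}\rtimes C_3$, of order~$273$.
\end{Cons}

\begin{Lem}
\label{Lem:273}
The groups $H_1$ and~$H_2$ are not isomorphic, and $|(G/H_1)^L|=|(G/H_2)^L|$ for every hypoelementary $L\le G$.
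\end{Lem}

\begin{proof}
The derived subgroup of~$H_i$ is~$C_{91}$. The element $\tau$ acts on it by the $16$-th power for $i=1$, and by the $9$-th power for $i=2$. The images of $H_1$ and~$H_2$ in~$(\bbZ/91)^\times$ are thus $\{1,16,74\}$ and~$\{1,9,81\}$. As they differ, $H_1\not\cong H_2$.

Each $H_i$ has $R_7$ and~$R_{13}$ as quotients, and $R_\ell$ is $q$-hypoelementary only for $q=\ell$. So hypoelementary subgroups of~$H_i$ are proper. Since $273$ is squarefree, subgroups of~$H_i$ of the same order are conjugate in~$H_i$, by Hall's theorem. In both groups, the numbers of subgroups of orders $1,3,7,13,21,39,91$ are $1,91,1,1,13,7,1$.

By~\eqref{eq:count}, it remains to see that proper subgroups of $H_1$ and~$H_2$ of the same order are conjugate in~$G$. The subgroups $\langle\tau\rangle$, $\langle e_7\rangle$ and~$\langle e_7,\tau\rangle$ lie in both groups. The element $s_{13}$ conjugates $\langle e_{13}\rangle$ to~$\langle e'_{13}\rangle$, and $\langle e_7,e_{13}\rangle$ to~$\langle e_7,e'_{13}\rangle$. The element $s_7s_{13}$ inverts~$\tau$, so it conjugates $\langle e_{13},\tau\rangle$ to~$\langle e'_{13},\tau\rangle$.
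\end{proof}

\begin{Thm}
\label{Thm:solvable}
For every $r\ge1$, there are $n\ge1$ and a finite solvable group~$\Gamma$ containing the pairwise non-isomorphic groups
\[
H_1^{an}\times H_2^{(r-a)n}\qquad(0\le a\le r),
\]
in such a way that their permutation $\bbZ\Gamma$-modules are all isomorphic.
\end{Thm}

\begin{proof}
Consider the subgroups $H_1^a\times H_2^{r-a}$ of~$G^r$. If $L\le G^r$ is hypoelementary, so are its $r$ projections. By Lemma~\ref{Lem:273}, the number of fixed points of~$L$ on $(G/H_1)^a\times(G/H_2)^{r-a}$ is thus independent of~$a$. Corollary~\ref{Cor:lattices} gives the isomorphisms, over the solvable group $\Gamma=G^r\wr T$.

A nontrivial direct decomposition of a group of order $3\cdot7\cdot13$ would have a central factor of prime order. The $H_i$ have trivial center, so they are directly indecomposable. The Krull--Schmidt theorem now distinguishes the groups in the statement.
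\end{proof}

\begin{Exa}
\label{Exa:solvable-fields}
There are integrally equivalent number fields with \emph{solvable} Galois closure and non-isomorphic adele rings. To see this we use two results of Saltman~\cite{Sal82} on the class of finite groups admitting a generic Galois extension over~$\bbQ$. First, this class contains the cyclic groups of prime order. It is closed under direct products, under regular wreath products, and under semidirect products of groups of coprime orders with abelian kernel. Second, for $\Gamma$ in this class, every $\Gamma$-Galois algebra over~$\bbQ_p$ is the completion of a Galois field extension of~$\bbQ$ with group~$\Gamma$.

Take $G,H_1,H_2$ as in Construction~\ref{Cons:273}. In Theorem~\ref{Thm:main}, choose for~$B$ a product of cyclic groups of prime order. Then $\Gamma=G\wr T_B\cong(G\wr B)\wr C_3$ belongs to Saltman's class. The prime $107$ is congruent to~$16$ modulo~$91$, so the splitting field of $x^{91}-107$ over~$\bbQ_{107}$ has group~$H_1$. Hence there is a Galois extension $E/\bbQ$ with group~$\Gamma$, in which a decomposition group at~$107$ is the diagonal copy of~$H_1$ in~$G^n$.

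By Lemma~\ref{Lem:marks-wreath}, this subgroup has $|T_B|\cdot|(G/H_i)^{H_1}|^n$ fixed points on~$\Gamma/H_i^n$. This number is positive for $i=1$ and zero for $i=2$. So the fixed fields of $H_1^n$ and~$H_2^n$ are integrally equivalent, and only the first embeds in~$\bbQ_{107}$.
\end{Exa}

\subsection{Which groups occur}\

Up to taking powers, we can decide which pairs of abstract groups appear in an integral triple.

\begin{Thm}
\label{Thm:abstract}
For two finite groups $H_1$ and~$H_2$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item We have $|\Hom(L,H_1)|=|\Hom(L,H_2)|$ for every hypoelementary group~$L$.
\item For some $n\ge1$, the groups $H_1^n$ and~$H_2^n$ embed in a finite group~$\Sigma$ so that $(\Sigma,H_1^n,H_2^n)$ is an integral triple.
\end{enumerate}
In that case, with $m=|H_1|$, one can take $n=3\,\varphi(m!)$ and $\Sigma=S_{mn}$.
\end{Thm}

\begin{proof}
Sort homomorphisms by their kernels, and recall that hypoelementary groups are closed under quotients. By induction on~$|L|$, condition~(i) says that $H_1$ and~$H_2$ have the same number of subgroups of each hypoelementary isomorphism type.

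If (ii) holds, Theorem~\ref{Thm:local} and~\eqref{eq:count} give $c(L,H_1^n)=c(L,H_2^n)$ for all hypoelementary $L\le\Sigma$. So (i) holds for $H_1^n$ and~$H_2^n$. Taking $n$-th roots, it holds for $H_1$ and~$H_2$.

If (i) holds, counting cyclic subgroups shows that $|H_1|=|H_2|=m$. Embed both groups in~$S_m$ by their regular representations. All their subgroups act freely, and isomorphic subgroups of~$S_m$ that act freely are conjugate. Hence $c(L,H_1)=c(L,H_2)$ for all hypoelementary $L\le S_m$. We conclude by~\eqref{eq:count}, Corollary~\ref{Cor:lattices} and Proposition~\ref{Prop:exponent}.
\end{proof}

\subsection{Larger classes of marks}\

\begin{Exa}
Suppose that $\cC$ is not the class of all finite groups. Then there are non-isomorphic \emph{transitive} sets related by a $\cC$-equivalence. Indeed, a large enough alternating group~$D$ is not in~$\cC$. Being simple and non-abelian, it is not in~$\hC$ either. Lemma~\ref{Lem:two-embeddings} gives non-conjugate subgroups $H_1,H_2\le S_m$ whose coset spaces satisfy condition~(i) of Theorem~\ref{Thm:main}. We obtain a $\cC$-equivalence $\Gamma/H_1^n\to\Gamma/H_2^n$ for $\Gamma=S_m\wr T$, although $H_1^n$ and~$H_2^n$ are not conjugate.
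\end{Exa}

\begin{Rem}
Let $\cC$ be the class of solvable groups, so that $\hC=\cC$. By Dress~\cite{Dre69}, the integral Burnside ring of~$\Gamma$ contains an idempotent~$\varepsilon$ whose number of fixed points is one at solvable subgroups and zero at the others. Since the marks are jointly faithful, $\Omega^\cC(\Gamma)$ is the factor $\varepsilon\,\Omega(\Gamma)$ of the Burnside category. Theorem~\ref{Thm:main} provides $\cC$-equivalences in both directions. The Cayley--Hamilton argument of Proposition~\ref{Prop:locally-free}, now over~$\bbZ$, shows that they are invertible in this factor.

So if $H_1,H_2\le G$ are solvably equivalent in the sense of~\cite{Sut21}, the conclusion goes beyond permutation modules. For a suitable $\Gamma=G\wr T$, there is an isomorphism $M(\Gamma/H_1^n)\cong M(\Gamma/H_2^n)$, natural in~$M$, for all Mackey functors~$M$ on which $\varepsilon$ acts as the identity.
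\end{Rem}

\end{document}
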